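\documentclass[10pt,a4paper]{article}

\usepackage[leqno]{amsmath}
\usepackage{amsfonts,amssymb,amsthm}

\newcommand{\Db}{\mathrm{D^b}}
\newcommand{\DD}{\mathrm{D}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\Hl}{\mathrm{H}^2_\ell}
\newcommand{\FM}{\mathsf{FM}}
\newcommand{\for}{\mathit{for}}
\newcommand{\infl}{\mathit{inf}}
\newcommand{\flip}{\mathsf{flip}}
\newcommand{\inv}{^{-1}}
\newcommand{\IC}{\mathbb C}
\newcommand{\IQ}{\mathbb Q}
\newcommand{\IR}{\mathbb R}
\newcommand{\IZ}{\mathbb Z}
\newcommand{\UU}{\mathrm{U}(1)}
\newcommand{\ko}{\mathcal{O}}
\newcommand{\ke}{\mathcal{E}}
\newcommand{\kc}{\mathcal{C}}
\newcommand{\kp}{\mathcal{P}}
\newcommand{\tG}{\widetilde{G}}
\newcommand{\tX}{\widetilde{X}}
\newcommand{\tJ}{\widetilde{J}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
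\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Coh}{Coh}
\DeclareMathOperator{\id}{id}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\begin{document}

\begin{center}
\textbf{\Large The image of inflation for equivariant autoequivalences}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{quote}{\small\scshape Abstract}
Let a finite group $G$ act faithfully on a smooth projective variety $X$.
We determine which autoequivalences of $\DD^G(X)$ come from linearised
autoequivalences of $\Db(X)$. They are those which commute, object by object,
with tensoring by representations and whose class in the lazy cohomology group
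$\Hl(G)$ vanishes. Every class in $\Hl(G)$ occurs, and every tensor equivalence
$\Rep(G)\cong\Rep(G')$ is induced by a Fourier-Mukai equivalence of free
quotients. We also show that lifting to $\Db(X)$ can be tested on the structure
sheaf and on points.
\end{quote}

\section{Introduction and Setup}

Suppose that a finite group $G$ acts faithfully on a smooth projective variety
$X$. Ploog \cite[Theorem 6]{ploog} relates the autoequivalences of $\Db(X)$ and
of the equivariant category $\DD^G(X)$ through the group
$\Aut^{G_\Delta}(\Db(X))$ of autoequivalence kernels linearised for the diagonal
action. With $\hat G=\Hom(G,\IC^*)$, he obtains exact sequences
\begin{gather}
 1\to Z(G)\to\Aut^{G_\Delta}(\Db(X))\xrightarrow{\infl}\Aut(\DD^G(X)),
 \label{seq1}\\
 1\to \hat G\to\Aut^{G_\Delta}(\Db(X))\xrightarrow{\for}\Aut(\Db(X))^G
   \to\HH^2(G,\IC^*). \label{seq2}
\end{gather}
The first sequence says nothing about the image of the inflation map.

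For abelian $G$, one can recover $\Db(X)$ from the action of $\hat G$ on
$\DD^G(X)$ \cite{elagin}. Lifting criteria were given by Bridgeland and Maciocia
\cite{bm} and by Lombardi and Popa \cite{lp} for certain cyclic covers, and by
Krug and Sosna \cite{ks} for abelian groups. Chen, Chen and Ruan
\cite[Theorem A and \S9]{ccr} identify the linearised autoequivalences on the two
sides and describe the obstruction to linearising, again for abelian groups.
Isogenies of abelian varieties are studied in \cite{yang}. For general $G$, the
tensor category $\Rep(G)$ replaces $\hat G$, and de-equivariantisation
\cite[\S4]{dgno} matches equivariant functors with functors carrying a coherent
$\Rep(G)$-linear structure. It does not tell us when a given autoequivalence has
such a structure, or which obstructions arise on varieties.

We answer both questions for all finite groups. Theorem \ref{main} continues
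\eqref{seq1} to an exact sequence
\[
 1\to Z(G)\to\Aut^{G_\Delta}(\Db(X))\xrightarrow{\infl}
 \Aut(\DD^G(X))^{\Rep(G)}\xrightarrow{\tau}\Hl(G),
\]
where $\Aut(\DD^G(X))^{\Rep(G)}$ is defined by a condition on objects alone. It
also shows that an arbitrary autoequivalence of $\DD^G(X)$ lifts to $\Db(X)$ as
soon as it sends the inflations of $\ko_X$ and of the skyscraper sheaves to
inflated objects. Theorem \ref{realisation} shows that every class in $\Hl(G)$
is a value of $\tau$ for some free action, so the obstruction group cannot be
made smaller. The variety may depend on the class: we obtain a single $X$ with
$\tau$ surjective when the abelian normal subgroups of $G$ commute with each
other, but not for every $G$ (see Remark \ref{open}).

Varieties are connected, smooth and projective over $\IC$. The actions on $X$ and
$X'$ are always faithful. This is already needed for \eqref{seq1}, as the case of
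a point shows.

\subsection{Kernels and inflation}

We use the notation of \cite{ploog}. Morphisms in $\DD^G(X)=\Db(\Coh^G(X))$ are
the $G$-invariant morphisms in $\Db(X)$. Idempotents split and the Krull-Schmidt
theorem holds. The inflation $\infl(E)=\bigoplus_{g}g^*E$ is left and right
adjoint to the forgetful functor $\for$, and likewise $\infl_H^G$ is adjoint to
restriction to a subgroup $H$. Objects isomorphic to some $\infl(E)$ are called
\emph{inflated}. For a representation $V$ of $G$ there is the projection formula
$V\otimes\infl_H^G(E)\cong\infl_H^G(V\otimes E)$. In particular,
\begin{equation}\label{absorb}
 V\otimes\infl(E)\cong\infl(E)^{\oplus\dim V}.
\end{equation}

A kernel $K\in\DD^{G\times G'}(X\times X')$ defines
$\FM_K:\DD^G(X)\to\DD^{G'}(X')$, and composition corresponds to convolution
$K'\star K$. The complex underlying $K$ is a kernel for
$\for\circ\FM_K\circ\infl$. Every equivalence has a kernel, which is unique up
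to isomorphism and hence invertible \cite{kawamata,peng}. We identify
equivalences with their kernels.

If $G$ acts on both $X$ and $X'$ and $P\in\DD^{G_\Delta}(X\times X')$, put
$G\cdot P=\infl_{G_\Delta}^{G\times G}(P)$. By \cite[Lemma 5]{ploog},
$G\cdot\ko_\Delta$ is the unit for convolution, and
\begin{equation}\label{monoidal}
 (G\cdot P')\star(G\cdot P)\cong G\cdot(P'\star P),\qquad
 \for\circ\FM_{G\cdot P}\cong\FM_P\circ\for .
\end{equation}
The first isomorphism is natural and associative. Indeed, $P\mapsto G\cdot P$ is
the push-forward from $[X/G]\times_{BG}[X'/G]$ to $[X/G]\times[X'/G]$, and the
isomorphism is given by base change and the projection formula. The map $\infl$
in \eqref{seq1} is $P\mapsto G\cdot P$.

\subsection{Tensor equivalences}\label{tensor}

A tensor functor is a $\IC$-linear monoidal functor; it need not be symmetric.
Let $\Aut_\otimes(\Rep(G))$ be the group of isomorphism classes of tensor
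autoequivalences. Those which fix the isomorphism class of every representation
form the \emph{lazy cohomology group} $\Hl(G)$ studied by Guillot and Kassel
\cite{gk}. They show that it is $\HH^2(\hat G,\IC^*)$ for abelian $G$, trivial
for simple and for symmetric groups, $\IZ/2\IZ$ for $A_4$, and sometimes
non-abelian. The first lazy cohomology group is $Z(G)$, so our sequence is the
exact counterpart of \eqref{seq2}.

Tensor equivalences preserve dimensions, and hence the regular representation.
If $\gamma:\Rep(G)\to\Rep(G')$ is a fully faithful tensor functor, the symmetry
of $\Rep(G')$ pulls back to $\flip\circ R_\gamma$ for a natural automorphism
$R_\gamma$ of $V\otimes W$. We need two known facts.
\begin{itemize}
\item[(T1)] A symmetric tensor functor $\Rep(G')\to\Rep(G)$ is isomorphic to
$\psi^*$ for a homomorphism $\psi:G\to G'$, unique up to conjugation. It is fully
faithful if and only if $\psi$ is onto \cite[\S\S2--3]{dm}.
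\item[(T2)] If $\gamma:\Rep(G)\to\Rep(G')$ is a tensor equivalence, there are an
abelian normal subgroup $A_\gamma\subset G$ and a non-degenerate, $G$-invariant,
alternating bicharacter $\omega_\gamma$ on $\hat A_\gamma$ such that $R_\gamma$
acts on $V_\xi\otimes W_\eta$ by $\omega_\gamma(\xi,\eta)$. Here $V_\xi$ and
$W_\eta$ are the eigenspaces of $A_\gamma$. See \cite[\S3]{eg} and
\cite{davydov}.
\end{itemize}
We call $A_\gamma$ the \emph{support} of $\gamma$. By (T1), the map
$\alpha\mapsto\alpha_*:=(\alpha\inv)^*$ identifies $\Out(G)$ with the group of
symmetric tensor autoequivalences, that is, those with trivial support. The two
facts together show that $\Aut_\otimes(\Rep(G))$ is finite.

\subsection{Representations as kernels}

For $V\in\Rep(G)$, the functor $E\mapsto V\otimes E$ has the kernel
$[V]:=G\cdot(V\otimes\ko_\Delta)$. We write $\Gamma_g\subset X\times X$ for the
graph of $g\in G$.

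\begin{lemma}\label{embedding}
The tensor functor $V\mapsto[V]$ from $\Rep(G)$ to
$(\DD^{G\times G}(X\times X),\star)$ is fully faithful. In particular, its
essential image is closed under direct summands.
\end{lemma}

\begin{proof}
By adjunction, $\Hom([V],[W])$ is the space of $G_\Delta$-invariant maps
$V\otimes\ko_\Delta\to\bigoplus_gW\otimes\ko_{\Gamma_g}$. The action is faithful,
so $\Hom(\ko_\Delta,\ko_{\Gamma_g})=0$ for $g\ne1$. What remains is
$\Hom_G(V,W)$.
\end{proof}

For $K\in\DD^{G\times G'}(X\times X')$ we have $K\star[V]=V_1\otimes K$ and
$[W]\star K=W_2\otimes K$, where the index says which factor of $G\times G'$
acts. An invertible $K$ is \emph{normalising} if $K\star-\star K\inv$ restricts
to an equivalence
\[ \tau_K:\Rep(G)\to\Rep(G'). \]
This is a tensor functor, and $\tau_{K'\star K}\cong\tau_{K'}\circ\tau_K$. It
comes with isomorphisms $c_V:V_1\otimes K\to\tau_K(V)_2\otimes K$, natural in
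$V$. Under the tensor structure of $\tau_K$, they satisfy
\begin{equation}\label{mult}
 c_\IC=\id,\qquad c_{V\otimes W}=(\id\otimes c_W)\circ(c_V\otimes\id).
\end{equation}

\section{Groups of autoequivalences}

Our first lemma is a version of de-equivariantisation \cite{dgno} for kernels.

\begin{lemma}\label{trivial-class}
Let $G$ act on $X$ and $X'$, and let $K\in\DD^{G\times G}(X\times X')$ be
invertible. Then $K\cong G\cdot P$ for some $P$ if and only if $K$ is normalising
with $\tau_K\cong\id$. In this case $\FM_P$ is an equivalence.
\end{lemma}

\begin{proof}
If $K=G\cdot P$, the projection formula gives isomorphisms
$V_1\otimes K\cong G\cdot(V\otimes P)\cong V_2\otimes K$. They are natural and
satisfy \eqref{mult}, so $\tau_K\cong\id$.

Conversely, assume $\tau_K\cong\id$ and put $\ke=\End_{\Db(X\times X')}(K)$. This
is an algebra with an action of $G\times G$. Forgetting linearisations, $c_V$
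becomes an element of $\End_\IC(V)\otimes\ke$. By naturality in $V$, all $c_V$
come from one element $\sum_gg\otimes e_g$ of $\IC[G]\otimes\ke$. Now
\eqref{mult} reads
\[ \sum_ge_g=1,\qquad
   \sum_g g\otimes g\otimes e_g=\sum_{g,h}g\otimes h\otimes e_he_g . \]
So the $e_g$ form a complete system of orthogonal idempotents. As $c_V$ is
equivariant, $(h,h')\cdot e_g=e_{h'gh\inv}$. Hence $e_1$ is $G_\Delta$-invariant,
its image $P$ lies in $\DD^{G_\Delta}(X\times X')$, and the adjunction map
$G\cdot P\to K$ is an isomorphism.

The same argument gives $K\inv\cong G\cdot P'$, so that
$G\cdot(P'\star P)\cong G\cdot\ko_\Delta$. In $\Db(X\times X)$, the left side is
a sum of $|G|$ translates of $P'\star P$, and the right side is the sum of the
$|G|$ indecomposable objects $\ko_{\Gamma_g}$. Thus
$P'\star P\cong\ko_{\Gamma_g}$ for some $g$. The same holds for $P\star P'$, and
so $\FM_P$ is an equivalence.
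\end{proof}

For $\alpha\in\Aut(G)$ let $G_\alpha\subset G\times G$ be its graph. Twisting the
action on the target by $\alpha$, the lemma gives, for invertible $K$,
\begin{equation}\label{twisted}
 K\cong\infl_{G_\alpha}^{G\times G}(P)\text{ for some }P
 \iff K\text{ is normalising and }\tau_K\cong\alpha_* .
\end{equation}
For example, an automorphism $f$ of $X$ with $fgf\inv=\alpha(g)$ induces a
normalising autoequivalence with $\tau=\alpha_*$.

The next lemma passes from isomorphisms of objects to isomorphisms of kernels.

\begin{lemma}\label{objectwise}
Let $\Phi=\FM_K\in\Aut(\DD^G(X))$ and let $W$ be a faithful representation of
dimension $d$. Suppose that
$W\otimes\Phi(\infl(E))\cong\Phi(\infl(E))^{\oplus d}$ for $E=\ko_X$ and for all
skyscraper sheaves $E=k(x)$. Then $K$ is normalising.
\end{lemma}

\begin{proof}
Put $C=K\inv\star[W]\star K$. Then
$\FM_C(\infl(E))\cong\infl(E)^{\oplus d}$ for the given objects $E$. In
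particular, the derived restriction of $C$ to $\{x\}\times X$ is
$\bigoplus_gk(gx)^{\oplus d}$ for every $x$. By \cite[Lemma 4.3]{bridgeland}, a
complex whose derived fibres are sheaves is a sheaf, flat over the base. So $C$
is a sheaf with support $\bigcup_g\Gamma_g$, and $\kc=p_{1*}C$ is locally free.
Let $U\subset X$ be the dense open set where $G$ acts freely. Over $U$ the graphs
are disjoint, and they define orthogonal idempotents $e_g$ of $\kc|_U$.

We claim that the $e_g$ extend to $X$. By Hartogs' theorem and GAGA, it suffices
to extend them holomorphically across a general point $x$ of each prime divisor
$D\subset X\setminus U$. The stabiliser $H$ of $x$ fixes $D$ pointwise.
Linearising its action near $x$, we find a local equation $t$ of $D$ and a
faithful character $\zeta$ of $H$ with $t\circ h=\zeta(h)t$. Near $x$, the bundle
$\kc$ splits according to the points of the orbit of $x$. Fix $g\in G$ and let
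$\kc'$ be the summand belonging to $gx$.

The function $t\circ g\inv$ on the second factor gives an endomorphism $s$ of
$\kc'$. The fibre of $\kc'$ at a nearby point $y$ is
$\bigoplus_{h\in H}k(ghy)^{\oplus d}$, and $s$ acts on the summand indexed by $h$
as $\zeta(h)t(y)$. Thus $s$ vanishes on all fibres over $D$, and $s=tu$ with $u$
holomorphic. Off $D$, the endomorphism $u$ acts on the image of $e_{gh}$ as
$\zeta(h)$. Hence
\[ e_{gh}=\frac1{|H|}\sum_{m=0}^{|H|-1}\zeta(h)^{-m}u^m , \]
which proves the claim.

The extended $e_g$ are $\ko_{X\times X}$-linear, because they are so over $U$.
This gives $C=\bigoplus_gC_g$ with each $p_{1*}C_g$ locally free. The ideal of
$\Gamma_g$ kills the fibres of $C_g$ over $U$, and therefore kills $C_g$. So
$C_g$ is a vector bundle on $\Gamma_g$. As $\Hom(C_g,C_h)=0$ for $g\neq h$, the
linearisation of $C$ permutes these summands. Thus $C\cong G\cdot\Delta_*N$ for a
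$G$-linearised vector bundle $N$ on $X$. The underlying bundle is a summand of
$\for(\FM_C(\infl(\ko_X)))\cong\ko_X^{\oplus d|G|}$, so it is trivial. Hence
$N\cong V\otimes\ko_X$ with $V=\HH^0(X,N)$, and $C\cong[V]$.

Every irreducible representation is a summand of a tensor power of $W$. By Lemma
\ref{embedding}, $K\inv\star-\star K$ therefore maps $\Rep(G)$ into itself. Being
fully faithful, it permutes the finitely many irreducible representations, so it
is an autoequivalence of $\Rep(G)$.
\end{proof}

\begin{lemma}\label{summands}
An invertible $K\in\DD^{G\times G}(X\times X)$ has at most $|G|$ indecomposable
summands in $\Db(X\times X)$, counted with multiplicity. Equality holds if and
only if $K\cong\infl_{G_\alpha}^{G\times G}(P)$ for some $\alpha$ and $P$.
\end{lemma}

\begin{proof}
Let $\ke=\End_{\Db(X\times X)}(K)$. For every representation $V$,
\[ (V\otimes\ke^{1\times G})^G=\Hom(K,K\star[V])=\Hom([\IC],[V])=V^G . \]
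So $\ke^{1\times G}=\IC$, and by symmetry $\ke^{G\times1}=\IC$. The same holds
for the quotient $\bar\ke$ of $\ke$ by its radical, since taking invariants is
exact. Hence each factor $G$ permutes the simple blocks of $\bar\ke$
transitively. Say there are $r$ blocks, each isomorphic to $\End(\IC^d)$. Then
$K$ has $rd$ indecomposable summands.

The stabiliser in $G\times1$ of a block has order $|G|/r$ and fixes only the
scalars in that block. So $\IC^d$ is an irreducible projective representation of
it, and $d^2\le|G|/r$. This gives $rd\le|G|/d\le|G|$.

Suppose that equality holds. Then $d=1$ and both factors act simply transitively
on the blocks. The stabiliser of a block in $G\times G$ is therefore a graph
$G_\alpha$. Lift the idempotent of this block along the surjection
$\ke^{G_\alpha}\to\bar\ke^{G_\alpha}$, which has nilpotent kernel, to an
idempotent $e$. Its image $P$ is $G_\alpha$-linearised and indecomposable as a
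complex. The sum of the $|G|$ translates of $e$ is $1$ modulo the radical, so it
is invertible. Hence $\infl_{G_\alpha}^{G\times G}(P)\to K$ is a split
epimorphism. Both sides have $|G|$ indecomposable summands, so it is an
isomorphism. Conversely, such an inflation has at least $|G|$ summands.
\end{proof}

We now introduce two subgroups of $\Aut(\DD^G(X))$:
\begin{align*}
 \Aut^{\mathrm{norm}}(\DD^G(X)) &:= \{\FM_K : K\text{ is normalising}\},\\
 \Aut(\DD^G(X))^{\Rep(G)} &:= \{\Phi : \Phi(V\otimes E)\cong V\otimes\Phi(E)
   \text{ for all }V\text{ and }E\}.
\end{align*}
In the second line, the isomorphisms are not assumed to be natural in $V$ or in
$E$. We say that $\Phi$ \emph{lifts} if $\for\circ\Phi\cong\Psi\circ\for$ for
some $\Psi\in\Aut(\Db(X))$.

\begin{theorem}\label{main}
Let a finite group $G$ act faithfully on a smooth projective variety $X$.
\begin{itemize}
\item[(1)] There is an exact sequence
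\[ 1\to Z(G)\to\Aut^{G_\Delta}(\Db(X))\xrightarrow{\infl}
   \Aut^{\mathrm{norm}}(\DD^G(X))\xrightarrow{\tau}\Aut_\otimes(\Rep(G)). \]
\item[(2)] We have $\Aut(\DD^G(X))^{\Rep(G)}=\tau\inv(\Hl(G))$, and hence an
exact sequence
\[ 1\to Z(G)\to\Aut^{G_\Delta}(\Db(X))\xrightarrow{\infl}
   \Aut(\DD^G(X))^{\Rep(G)}\xrightarrow{\tau}\Hl(G). \]
\item[(3)] For any $\Phi=\FM_K\in\Aut(\DD^G(X))$, the following are equivalent:
\begin{itemize}
\item[(a)] $\Phi$ lifts;
\item[(b)] $\Phi(\infl(\ko_X))$ and all $\Phi(\infl(k(x)))$ are inflated;
\item[(c)] $K$ is normalising and $\tau_K\in\Out(G)$;
\item[(d)] $K$ is a direct sum of $|G|$ non-zero objects of $\Db(X\times X)$.
\end{itemize}
\end{itemize}
\end{theorem}

\begin{proof}
(1) The kernel of $\infl$ is given by \eqref{seq1}, and its image by Lemma
\ref{trivial-class}.

(2) The inclusion $\supset$ is clear. Let $\Phi=\FM_K$ belong to
$\Aut(\DD^G(X))^{\Rep(G)}$. By \eqref{absorb}, Lemma \ref{objectwise} applies
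with $W=\IC[G]$, so $K$ is normalising. For $E=\Phi\inv(\ko_X)$ we get
$\tau_K(V)\otimes\ko_X\cong\Phi(V\otimes E)\cong V\otimes\ko_X$. Taking global
sections gives $\tau_K(V)\cong V$.

(3) Conditions (c) and (d) are equivalent by \eqref{twisted} and Lemma
\ref{summands}. They imply (a) by \eqref{twisted}, \eqref{monoidal} and the last
part of Lemma \ref{trivial-class}. If $\for\circ\Phi\cong\Psi\circ\for$, then
passing to adjoints gives $\Phi\circ\infl\cong\infl\circ\Psi$. So (a) implies
(b).

Assume (b). By \eqref{absorb} and Lemma \ref{objectwise}, $K$ is normalising. For
$F\in\DD^G(X)$ consider the functor
\[ h_F(V)=\Hom_{\DD^G(X)}(F,V\otimes F)=(V\otimes\End_{\Db(X)}(F))^G, \]
with the products $h_F(V)\otimes h_F(W)\to h_F(V\otimes W)$ given by
$f\otimes f'\mapsto(\id_V\otimes f')\circ f$. By \eqref{mult}, $\Phi$ induces an
isomorphism $h_F\cong h_{\Phi(F)}\circ\tau_K$ which respects products. Evaluating
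at $\IC[G]$ shows that $F$ and $\Phi(F)$ have endomorphism algebras of the same
dimension in $\Db(X)$.

Suppose that $F$ is inflated and that this dimension is $|G|$. Then
$\End_{\Db(X)}(F)$ is spanned by the projections onto the $|G|$ summands. It is
therefore the algebra of functions on $G$, and $h_F$ is isomorphic to the
forgetful tensor functor $h$ from $\Rep(G)$ to vector spaces. This applies to
$F=\infl(k(x))$ for a point $x$ with trivial stabiliser, and by (b) also to
$\Phi(F)$. Hence $h\cong h\circ\tau_K$ as tensor functors. Since $h$ is faithful
and symmetric, $\tau_K$ is symmetric, which is (c).
\end{proof}

Together with \eqref{seq2}, the theorem shows that $\Aut(\Db(X))^G$ and
$\Aut(\DD^G(X))^{\Rep(G)}$ agree up to finite kernels and finite index. In the
full group $\Aut(\DD^G(X))$, the image of inflation can have infinite index.

\begin{example}
Let $G=\IZ/5\IZ$ act freely on the Fermat quintic threefold by
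$x_j\mapsto e^{2\pi ij/5}x_j$. In $\DD^G(X)$, the object $\ko_X$ is spherical and
orthogonal to $\chi\otimes\ko_X$ for all characters $\chi\ne1$. The $m$-th power
of its spherical twist \cite{st} sends $\infl(\ko_X)$ to
$\ko_X[-2m]\oplus\bigoplus_{\chi\neq1}\chi\otimes\ko_X$. For $m\ne0$ this object
violates \eqref{absorb}, so no non-trivial power lifts.
\end{example}

\section{Realising the obstructions}

Every class in $\HH^2(G,\IC^*)$ occurs in \eqref{seq2}: use the twist by $\ko(1)$
on the projective space of a projective representation. For $\tau$, the
corresponding statement requires autoequivalences which are not standard.

\begin{theorem}\label{realisation}
Let $T$ be an abelian normal subgroup of a finite group $G$. There is a smooth
projective variety $X$ with a free $G$-action such that the following holds for
every tensor equivalence $\gamma:\Rep(G)\to\Rep(G')$ with $A_\gamma\subset T$.
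\begin{itemize}
\item[(1)] There are a variety $X'$ with a free $G'$-action and a normalising
kernel $K\in\DD^{G\times G'}(X\times X')$ with $\tau_K\cong\gamma$.
\item[(2)] If $G'=G$ and $\gamma$ maps $\Rep(G/T)$ to itself, then
$\gamma=\tau(\Phi)$ for some $\Phi\in\Aut^{\mathrm{norm}}(\DD^G(X))$.
\end{itemize}
\end{theorem}

We will obtain $\omega_\gamma$ as the commutator pairing of a theta group. To do
this equivariantly, we first replace $Q:=G/T$ by a larger group. We write $T$
additively and let $Q$ act on it by conjugation.

\subsection{A cover of $G/T$}

Let $n$ be an even multiple of the exponent of $T$. Let $F_Q$ be the free group
on the set $Q$, and let $N$ be the kernel of $F_Q\to Q$. Put
\[ \Pi=F_Q/[N,N]N^n,\qquad \varepsilon:\Pi\to Q . \]
The group $\Pi$ is finite, because $N$ is finitely generated. It carries an
action of $\Aut(Q)$ for which $\varepsilon$ is equivariant.

\begin{lemma}\label{cover}
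The map $\varepsilon$ lifts to every extension of $Q$ by an abelian group of
exponent dividing $n$. Every element of order two in $\Pi$ lies in
$\ker\varepsilon$.
\end{lemma}

\begin{proof}
Any lift of $F_Q\to Q$ to such an extension kills $[N,N]N^n$. Now let $x\in F_Q$
have order two in $Q$. The subgroup $\langle x,N\rangle$ is free, so its map onto
$\langle x,N\rangle/N=\IZ/2\IZ$ lifts to $\IZ/4\IZ$. The lift kills $[N,N]N^n$
because $n$ is even, and it does not kill $x^2$. So $x^2\neq1$ in $\Pi$.
\end{proof}

Put $\tG=T\rtimes\Pi$. A lift $\Pi\to G$ of $\varepsilon$ gives a surjection
$\varphi:\tG\to G$ which is the identity on $T$. Let $\Sigma$ be the group of
pairs $(\alpha,\theta)\in\Aut(Q)\times\Aut(T)$ with
$\theta(qt)=\alpha(q)\theta(t)$ for all $q$ and $t$. It acts on $\Pi$ and on
$\tG$, and $\Pi\rtimes\Sigma$ acts on $T$.

\subsection{An abelian variety}

A \emph{marked abelian variety} is an abelian variety $J$, with an action of
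$\Pi$ by group automorphisms, together with an equivariant homomorphism
$\lambda:\HH_1(J,\IZ)\to T$. Since $\hat J=\Hom(\HH_1(J,\IZ),\UU)$, giving
$\lambda$ is the same as giving an equivariant homomorphism $j:\hat T\to\hat J$.

For a line bundle $M$ on an abelian variety, let $\mathrm{K}(M)$ be the group of
translations fixing its isomorphism class, and let $e^M$ be the commutator
pairing of its theta group. If $M$ has Riemann form $e$, then $\mathrm{K}(M)$
consists of the classes of vectors which pair integrally with the lattice, and
$e^M=\exp(\pm2\pi ie)$ \cite[\S2.4 and \S6.3]{bl}. The sign is a matter of
convention and will not matter.

\begin{lemma}\label{abelian}
There is a marked abelian variety $(J,\lambda)$, with $\lambda$ surjective, such
that:
\begin{itemize}
\item[(a)] every $1$-cocycle $z:\Pi\to T$ lifts to a $1$-cocycle
$\Pi\to\HH_1(J,\IZ)$;
\item[(b)] for every $Q$-invariant alternating bicharacter $\omega$ on $\hat T$,
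there is a $\Pi$-linearised line bundle $M$ on $\hat J$ with
$j(\hat T)\subset \mathrm{K}(M)$ and $j^*e^M=\omega$;
\item[(c)] the action on $J$ extends to $\Pi\rtimes\Sigma$, and $\lambda$ is
equivariant for this group.
\end{itemize}
\end{lemma}

\begin{proof}
There are finitely many $z$ and $\omega$. If the condition for one of them holds
for $(J_1,\lambda_1)$, then it holds for every product
$(J_1\times J_2,\lambda_1+\lambda_2)$. Inducing from $\Pi$ to $\Pi\rtimes\Sigma$
achieves (c) and only adds further factors. So it suffices to treat one $z$ or
one $\omega$ at a time.

Given $z$, let $I\subset\IZ[\Pi]$ be the augmentation ideal and put
$J=I\otimes_\IZ(\IC/\IZ[i])$. Then $\HH_1(J,\IZ)=I\oplus iI$. Define
$\lambda(q-1)=z(q)$ and $\lambda(iI)=0$. This map is equivariant because $z$ is a
cocycle, and the cocycle $q\mapsto q-1$ lifts $z$.

Now fix $\omega$. Choose a free $\IZ[i][\Pi]$-module $F$ of finite rank with a
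$\IZ[\Pi]$-linear surjection $F\to\hat T$, $x\mapsto\bar x$. Let $F_0$ be its
kernel, and let $\mathcal B$ be a $\IZ$-basis of $F$ which $\Pi$ permutes freely.

\emph{The form.} We construct a $\Pi$-invariant alternating form
$b:F\times F\to\IQ$ with $\exp(2\pi i\,b(x,y))=\omega(\bar x,\bar y)$. Consider
an orbit of two-element subsets $\{x,y\}\subset\mathcal B$. If some $q\in\Pi$
swaps $x$ and $y$, then $q$ has order two. It acts trivially on $\hat T$ by Lemma
\ref{cover}, so $\bar x=\bar y$, and we put $b=0$ on this orbit. Otherwise we
choose any admissible value $b(x,y)$ and extend it over the orbit by invariance
and antisymmetry. Note that $b(F,F_0)\subset\IZ$.

\emph{The semicharacter.} Let $\Theta$ be the central extension of $\hat T$ by
$\UU$ with commutator $\omega$; it is unique up to isomorphism. Consider the
pairs $(q,\vartheta)$, where $q\in Q$ and $\vartheta$ is an automorphism of
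$\Theta$ which is trivial on $\UU$ and induces $q$ on $\hat T$. They form an
extension of $Q$ by $\Hom(\hat T,\UU)=T$; compare the extension in
\cite[\S1]{eg}. By Lemma \ref{cover}, the action of $\Pi$ on $\hat T$ lifts to
$\Theta$.

Let $\mathcal H=F\times\UU$ with the product
$(x,s)(y,t)=(x+y,st\exp(\pi i\,b(x,y)))$. It is generated by the central subgroup
$\UU$ and the elements $(x,1)$ for $x\in\mathcal B$, subject only to the
commutators being $\omega(\bar x,\bar y)$. For $x\in\mathcal B$, choose lifts of
$\bar x$ to $\Theta$ equivariantly, which is possible as the action on
$\mathcal B$ is free. They define an equivariant homomorphism
$\rho:\mathcal H\to\Theta$ which is the identity on $\UU$. The function
$\chi(x)=\rho(x,1)$ on $F_0$ has values in $\UU$, is $\Pi$-invariant, and
satisfies
\[ \chi(x+y)=\chi(x)\chi(y)(-1)^{b(x,y)}. \]

\emph{The line bundle.} On the lattice $\Lambda=F_0\oplus\Hom(F,\IZ)$ put
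\[ e\bigl((x,f),(y,g)\bigr)=b(x,y)+g(x)-f(y),\qquad
   \chi'(x,f)=\chi(x)(-1)^{f(x)} . \]
Then $e$ is integral and alternating, $\chi'$ is a semicharacter for $e$, and
both are $\Pi$-invariant. The form $e$ is the pull-back of $g(x)-f(y)$ under the
equivariant automorphism $(x,f)\mapsto(x,f+\frac12b(\cdot,x))$ of $\Lambda_\IQ$.
The form $g(x)-f(y)$ is preserved by the complex structure
$(x,f)\mapsto(ix,f\circ i\inv)$, which commutes with $\Pi$. Pulling it back, we
get a rational complex structure which preserves $e$ and commutes with $\Pi$.

The torus $\hat J:=\Lambda_\IR/\Lambda$ is therefore isogenous to a power of
$\IC/\IZ[i]$, so it is an abelian variety. The Appell-Humbert data $(e,\chi')$
define a line bundle $M$ on it \cite[\S2.2]{bl}. As the data are invariant, the
action $q(v,s)=(qv,s)$ on $\Lambda_\IR\times\IC$ descends to a linearisation of
$M$. Finally, $F\oplus0$ pairs integrally with $\Lambda$. This gives an
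equivariant injection $j:\hat T=F/F_0\to \mathrm{K}(M)$ with
$j^*e^M=\omega^{\pm1}$. Replace $M$ by $M\inv$ if necessary. Since $j$ is
injective, $\lambda$ is surjective.
\end{proof}

\subsection{Proof of Theorem \ref{realisation}}

\emph{Step 1: the variety.} Take $(J,\lambda)$ from Lemma \ref{abelian} and put
$\tJ=\HH_1(J,\IR)/\ker\lambda$. Then $T\subset\tJ$ and $\tJ/T=J$. Let $B$ be a
smooth projective curve with a free action of $\Pi\rtimes\Sigma$. It exists
because every finite group is a quotient of a surface group. The group $\tG$ acts
freely on $\tX=\tJ\times B$ by $(t,q)(x,y)=(qx+t,qy)$. Put
\[ X=\tX/\ker\varphi,\qquad Y=X/G=\tX/\tG=(J\times B)/\Pi . \]
All three descriptions of $Y$ give the same category of kernels
$\Db(Y\times Y)$, and there $[V]=[\varphi^*V]$ for $V\in\Rep(G)$.

Two kinds of automorphisms of $\tG$ are induced by automorphisms of $\tX$. First,
$a=(\alpha,\theta)\in\Sigma$ acts on $\tX$ and induces
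$\sigma_a(t,q)=(\theta t,\alpha q)$. Second, let $z:\Pi\to T$ be a cocycle. Its
lift to $\HH_1(J,\IZ)$ has the form $q\mapsto v-qv$ for some $v\in\HH_1(J,\IR)$,
since $\Pi$ is finite. Translation by $v$ on $\tJ$ then induces
$\sigma_z(t,q)=(t+z(q),q)$.

\medskip\noindent
\emph{Step 2: the kernel.} Let $\omega$ be the pull-back of $\omega_\gamma$ along
$\hat T\to\hat A_\gamma$, and take $M$ as in Lemma \ref{abelian}(b). The
normalised Poincar\'e bundle $\kp$ on $J\times\hat J$ is canonically
$\Pi_\Delta$-linearised. By \cite{mukai} it is the kernel of an equivalence. So
we have an invertible kernel
\[ P=\kp\inv\star\Delta_*M\star\kp\in\DD^{\Pi_\Delta}(J\times J). \]

For $V\in\Rep(T)$, let $L_V$ be the descent of $V\otimes\ko_{\tJ}$ to $J$. The
characters of $T$ give the line bundles in $j(\hat T)$. The tensor functor
$V\mapsto\Delta_*L_V$ embeds $\Rep(T)$ fully faithfully in $\Db(J\times J)$,
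compatibly with $\Pi$. So $\Pi_\Delta$-linearisations of $\Delta_*L_V$ correspond
to extensions of $V$ to $\tG$. In this way $\Rep(\tG)$ becomes the full
subcategory of $\DD^{\Pi_\Delta}(J\times J)$ of objects whose underlying complex
lies in $\Rep(T)$.

Conjugation by $\kp$ turns the twists by line bundles in $j(\hat T)$ into the
translations of $\hat J$ by points $p\in j(\hat T)$ \cite[(3.1)]{mukai}. As
$p\in \mathrm{K}(M)$, such a translation commutes with $\Delta_*M$ up to
isomorphism. To choose this isomorphism of kernels is to lift $p$ to the theta
group of $M$, and convolution of such isomorphisms corresponds to multiplication
in the theta group. Thus conjugation by $P$ is a tensor autoequivalence of
$\Rep(T)$ which fixes all objects, and its tensor structure is a cocycle for the
theta group over $\hat T$. It therefore changes the symmetry by the commutator
pairing, that is, by $\omega^{\pm1}$. Replacing $M$ by $M\inv$ if necessary, we
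may assume that it is $\omega$.

It follows that conjugation by $P$ also preserves $\Rep(\tG)$. Call the resulting
tensor autoequivalence $\tilde\tau$. Restriction to $T$ is faithful and
symmetric, and it intertwines $\tilde\tau$ with the autoequivalence of $\Rep(T)$
just described. Hence:
\begin{itemize}
\item[(i)] $R_{\tilde\tau}$ acts on $V_\xi\otimes W_\eta$ by $\omega(\xi,\eta)$,
for $\xi,\eta\in\hat T$;
\item[(ii)] $\tilde\tau(V)|_T\cong V|_T$ for all $V$;
\item[(iii)] $\tilde\tau(V)\cong V$ for $V\in\Rep(\Pi)$, since convolution with
$V\otimes\ko_\Delta$ on either side is tensoring with $V$.
\end{itemize}
The functor $C\mapsto\Pi\cdot(C\boxtimes\ko_{\Delta_B})$ from
$\DD^{\Pi_\Delta}(J\times J)$ to $\Db(Y\times Y)$ is a tensor functor by
\eqref{monoidal}, and it restricts to $V\mapsto[V]$ on $\Rep(\tG)$. So the image
$K$ of $P$ is normalising for $(\tX,\tG)$, and it induces $\tilde\tau$.

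\medskip\noindent
\emph{Step 3: proof of (1).} By (i), the functors $\tilde\tau\circ\varphi^*$ and
$\gamma$ induce the same symmetry on $\Rep(G)$. Hence
$\tilde\tau\circ\varphi^*\circ\gamma\inv$ is symmetric and fully faithful. By
(T1) there is a surjection $\psi:\tG\to G'$ with
\begin{equation}\label{psi}
 \tilde\tau\circ\varphi^*\cong\psi^*\circ\gamma .
\end{equation}
Put $X'=\tX/\ker\psi$. Then $G'$ acts freely on $X'$ with quotient $Y$. Regarded
as an object of $\DD^{G\times G'}(X\times X')$, the kernel $K$ is normalising
with $\tau_K\cong\gamma$, by \eqref{psi}.

\medskip\noindent
\emph{Step 4: proof of (2).} Let $T'\subset G'$ be the normal subgroup with
$\gamma(\Rep(G/T))=\Rep(G'/T')$. As $\gamma$ preserves dimensions, $|T'|=|T|$. By
(iii) and \eqref{psi} we have $\psi^*\Rep(G'/T')=\varphi^*\Rep(G/T)$, that is,
\[ \psi\inv(T')=\varphi\inv(T)=T\rtimes\ker\varepsilon . \]
By (ii) and \eqref{psi}, $T$ acts faithfully on $\psi^*\IC[G']$. So $\psi$ maps
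$T$ isomorphically onto $T'$.

Under the hypothesis of (2), $T'=T$. Then $\theta=\psi|_T$ is an automorphism of
$T$, and the map $\Pi\to Q$ induced by $\psi$ is $\alpha\circ\varepsilon$ for
some $\alpha\in\Aut(Q)$. Since $\psi$ is a homomorphism, $a=(\alpha,\theta)$ lies
in $\Sigma$. The maps $\psi\circ\sigma_a\inv$ and $\varphi$ agree on $T$ and
modulo $T$. So they differ by a cocycle $z:\Pi\to T$, and
$\psi=\varphi\circ\sigma$ for $\sigma=\sigma_z\circ\sigma_a$.

By Step 1, $\sigma$ is induced by an automorphism $f$ of $\tX$. By
\eqref{twisted}, the autoequivalence $\Phi=f_*\circ\FM_K$ of $\Db(Y)=\DD^G(X)$
acts on $\Rep(\tG)$ as $\sigma_*\circ\tilde\tau$. Now \eqref{psi} gives
\[ \sigma_*\circ\tilde\tau\circ\varphi^*
   \cong\sigma_*\circ\sigma^*\circ\varphi^*\circ\gamma=\varphi^*\circ\gamma . \]
So $\Phi$ is normalising for $(X,G)$, and $\tau(\Phi)=\gamma$. \qed

\begin{corollary}\label{sharp}
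Let $G$ be any finite group.
\begin{itemize}
\item[(1)] Every class in $\Hl(G)$ lies in the image of $\tau$ for some free
action of $G$. Classes whose supports commute with each other occur on the same
variety.
\item[(2)] Inflation maps onto $\Aut(\DD^G(X))^{\Rep(G)}$ for all $X$ if and only
if $\Hl(G)$ is trivial.
\item[(3)] If the abelian normal subgroups of $G$ commute with each other, there
is a free action for which $\tau$ is surjective in both sequences of Theorem
\ref{main}.
\end{itemize}
\end{corollary}

\begin{proof}
For (1), let $T$ be the product of the supports. Classes in $\Hl(G)$ fix all
representations, so they preserve $\Rep(G/T)$. Part (2) follows from (1) and
Theorem \ref{main}. For (3), let $T$ be the largest abelian normal subgroup. It
contains every support. For any $\gamma\in\Aut_\otimes(\Rep(G))$, the normal
subgroup $T'$ of Step 4 is isomorphic to $T$, so $T'=T$. Thus Theorem
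\ref{realisation}(2) applies to every $\gamma$.
\end{proof}

Taking $T=A_\gamma$ in Theorem \ref{realisation}(1) realises every tensor
equivalence. This includes the equivalences between non-isomorphic groups found
in \cite{eg}.

\section{Applications}

\subsection{Hilbert schemes}

Let $S$ be a variety of positive dimension, and let $S_n$ permute the factors of
$S^n$. If $S$ is a surface, then $\DD^{S_n}(S^n)$ is the derived category of the
Hilbert scheme of $n$ points \cite{bkr,haiman}. One representation suffices to
recognise the inflated autoequivalences.

\begin{proposition}
Let $W=\IC^n$ be the permutation representation. An autoequivalence $\Phi$ of
$\DD^{S_n}(S^n)$ lies in the image of inflation if and only if
$\Phi(W\otimes E)\cong W\otimes\Phi(E)$ for all objects $E$.
\end{proposition}

\begin{proof}
The condition is necessary by Theorem \ref{main}. Suppose that it holds. Then
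$\Phi$ is normalising by \eqref{absorb} and Lemma \ref{objectwise}, and
$\gamma=\tau(\Phi)$ fixes $W$, as in the proof of Theorem \ref{main}(2). We have
to show that $\gamma=1$.

The order of $A_\gamma$ is a square, because $\omega_\gamma$ is non-degenerate
and alternating. For $n\ne4$ this forces $A_\gamma=1$, so $\gamma\in\Out(S_n)$.
This group is trivial unless $n=6$, and the outer automorphism of $S_6$ does not
fix $W$. For $n=4$, the irreducible representations have dimensions $1,1,2,3,3$.
As $\gamma$ fixes the trivial one and the three-dimensional summand of $W$, it
fixes them all. So $\gamma$ lies in $\Hl(S_4)$, which is trivial by \cite{gk}.
\end{proof}

\subsection{Free quotients}

On a given variety, the geometry restricts the possible supports.

\begin{proposition}\label{free}
Let $G$ act freely on $X$, and let $\gamma$ lie in the image of $\tau$. Then
$A_\gamma$ acts trivially on $\HH^*(X,\ko_X)$. In particular, if
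$\chi(\ko_X)\ne0$, then every normalising autoequivalence of $\DD^G(X)$ lifts.
\end{proposition}

\begin{proof}
Put $\mathrm{HH}^i=\Ext^i_{X\times X}(\ko_\Delta,\ko_\Delta)$. The graphs
$\Gamma_g$ are disjoint, so the argument of Lemma \ref{embedding} gives
$\Ext^i([W],[V])=(\Hom_\IC(W,V)\otimes\mathrm{HH}^i)^G$. For
$f\in\Ext^i([\IC],[V])$, the classes $[W]\star f$ and $f\star[W]$ correspond to
$\id_W\otimes f$ and $f\otimes\id_W$. Therefore
\[ f\star[W]=\flip\circ([W]\star f). \]
Let $\gamma=\tau_K$. Apply this identity to $K\star f\star K\inv$ and
$\gamma(W)$, and conjugate back. We obtain the same identity for $f$ and $W$,
with $\flip\circ R_\gamma$ in place of $\flip$. Hence $R_\gamma$ fixes
$w\otimes f\in W\otimes V\otimes\mathrm{HH}^i$ for all $w\in W$.

Take $W=\IC[G]$. Since $\omega_\gamma$ is non-degenerate, $f$ lies in
$V^{A_\gamma}\otimes\mathrm{HH}^i$. Now let $V$ be the dual of $\mathrm{HH}^i$
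and $f$ the canonical element. This shows that $A_\gamma$ acts trivially on
$\mathrm{HH}^i$, and so on its direct summand $\HH^i(X,\ko_X)$.

By the holomorphic Lefschetz formula, any $g\ne1$ has alternating trace zero on
$\HH^*(X,\ko_X)$. So $\chi(\ko_X)\ne0$ forces $A_\gamma=1$, and Theorem
\ref{main}(3) applies.
\end{proof}

\begin{remark}\label{open}
We do not know whether every finite group acts on some variety with $\tau$ onto
$\Hl(G)$. A test case is the Heisenberg group of order $p^3$ and exponent $p$,
for an odd prime $p$. By \cite{gk}, each of its $p+1$ subgroups of order $p^2$ is
the support of a class in $\Hl(G)$. These subgroups do not commute with each
other. Corollary \ref{sharp} realises each class, but on varieties which depend
on the support. If $G$ acts freely on $X$, then by Proposition \ref{free} all
supports which occur act by translations on the Albanese torsor of $X$. So they
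must commute whenever $G$ acts faithfully on that torsor.
\end{remark}

\begin{thebibliography}{99}
\small

\bibitem{bl} C. Birkenhake, H. Lange, \emph{Complex abelian varieties}, 2nd ed.,
Springer (2004).

\bibitem{bridgeland} T. Bridgeland, \emph{Equivalences of triangulated categories
and Fourier-Mukai transforms}, Bull. London Math. Soc. 31 (1999).

\bibitem{bkr} T. Bridgeland, A. King, M. Reid, \emph{The McKay correspondence as
an equivalence of derived categories}, J. Amer. Math. Soc. 14 (2001).

\bibitem{bm} T. Bridgeland, A. Maciocia, \emph{Fourier-Mukai transforms for
quotient varieties}, arXiv:math/9811101.

\bibitem{ccr} J. Chen, X.-W. Chen, S. Ruan, \emph{The dual actions, equivariant
autoequivalences and stable tilting objects}, arXiv:1708.08222.

\bibitem{davydov} A. Davydov, \emph{Galois algebras and monoidal functors between
categories of representations of finite groups}, J. Algebra 244 (2001).

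\bibitem{dm} P. Deligne, J. Milne, \emph{Tannakian categories}, in: Lecture Notes
in Math. 900, Springer (1982).

\bibitem{dgno} V. Drinfeld, S. Gelaki, D. Nikshych, V. Ostrik, \emph{On braided
fusion categories I}, Selecta Math. 16 (2010).

\bibitem{elagin} A. Elagin, \emph{On equivariant triangulated categories},
arXiv:1403.7027.

\bibitem{eg} P. Etingof, S. Gelaki, \emph{Isocategorical groups}, Int. Math. Res.
Not. (2001), arXiv:math/0007196.

\bibitem{gk} P. Guillot, C. Kassel, \emph{Cohomology of invariant Drinfeld twists
on group algebras}, Int. Math. Res. Not. (2010), arXiv:0903.2807.

\bibitem{haiman} M. Haiman, \emph{Hilbert schemes, polygraphs and the Macdonald
positivity conjecture}, J. Amer. Math. Soc. 14 (2001).

\bibitem{kawamata} Y. Kawamata, \emph{Equivalences of derived categories of
sheaves on smooth stacks}, Amer. J. Math. 126 (2004).

\bibitem{ks} A. Krug, P. Sosna, \emph{Equivalences of equivariant derived
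categories}, J. London Math. Soc. 92 (2015), arXiv:1411.0824.

\bibitem{lp} L. Lombardi, M. Popa, \emph{Derived equivalence and non-vanishing
loci II}, arXiv:1302.2259.

\bibitem{mukai} S. Mukai, \emph{Duality between $D(X)$ and $D(\hat X)$ with its
application to Picard sheaves}, Nagoya Math. J. 81 (1981).

\bibitem{peng} F. Peng, \emph{Equivalences of derived categories of sheaves on
tame stacks}, arXiv:2405.19676.

\bibitem{ploog} D. Ploog, \emph{Equivariant autoequivalences for finite group
actions}, Adv. Math. 216 (2007), arXiv:math/0508625.

\bibitem{st} P. Seidel, R. Thomas, \emph{Braid group actions on derived
categories of coherent sheaves}, Duke Math. J. 108 (2001).

\bibitem{yang} Y. Yang, \emph{Lifting derived equivalences of abelian surfaces to
generalized Kummer varieties}, arXiv:2507.11358.

\end{thebibliography}

\end{document}
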